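\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue, urlcolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Complementary qubits beyond powers of two]{Complete systems of complementary qubits in dimensions that are not powers of two}
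\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study decompositions of the matrix algebra $M_D$ into pairwise complementary (quasi-orthogonal) subalgebras of dimension four.
Counting dimensions shows that $D$ must be prime to $3$.
We prove that, for every odd $v$ prime to $3$ and every $k \geq C v \log (2v)$, the algebra $M_{2^k v}$ is spanned by pairwise complementary copies of $M_2$.
Hence no prime other than $3$ is forbidden as a factor of the dimension.
In the same dimensions we show that copies of $M_2$ and of $\bbC^4$ can be mixed in any numbers allowed by the dimension count.
\end{abstract}

\maketitle

\section*{Introduction}

Two subsystems of a quantum system are complementary if a state determined by one of them carries no information about the other.
In algebraic terms, two unital $*$-subalgebras of $M_D = M_D(\bbC)$ are \emph{complementary}, or \emph{quasi-orthogonal}, if their traceless parts are orthogonal for the trace inner product.
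This notion goes back to Popa \cite{popa}.
A family of pairwise complementary subalgebras spanning $M_D$ is called a \emph{quasi-orthogonal decomposition}.
The restrictions of a state to the members of such a family determine the state, with no redundancy.
Our aim is to construct decompositions into qubits, that is into copies of $M_2$, in dimensions with a prescribed odd part.

For maximal abelian subalgebras, a decomposition is the same as a complete set of mutually unbiased bases, and all the known ones occur in prime power dimensions.
For matrix subalgebras the available constructions have a similar scope.
Ohno \cite{ohno} decomposed $M_{q^k}$ into copies of $M_q$ when $q$ is a power of an odd prime, while Ohno, Petz and Sz\'ant\'o \cite{ops} found a family of qubits in $M_{2^k}$ which is one member short of a decomposition.
Weiner \cite{weiner} listed the evident necessary conditions for a decomposition of a given type.
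He pointed out the wide gap between these conditions and the constructions, which are essentially confined to prime powers.
For qubits the conditions say that $D$ is even and that $(D^2 - 1)/3$, the number of members, is an integer.
This leaves the question of whether the dimension of a complete system of qubits can have an odd prime factor at all.

Our first main result shows that it can have any odd part allowed by the dimension count.
Here and below $C$ denotes an absolute constant.

\begin{theorem*}[Theorem~\ref{thm:qubits}]
Let $v$ be odd and prime to $3$, and let $k \geq C v \log(2v)$.
Then $M_{2^k v}$ has a quasi-orthogonal decomposition into copies of $M_2$.
\end{theorem*}

The other algebra of dimension four is $\bbC^4$, which describes a measurement with four outcomes.
We only use \emph{balanced} copies of it, whose minimal projections have equal rank.
Petz, Sz\'ant\'o and Weiner \cite{psw} proved that a decomposition of $M_4$ into algebras of these two kinds contains an even number of qubits.
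In particular five qubits are impossible, as shown earlier by Petz and Kahn \cite{petz-kahn}.
Our second main result shows that no restriction of this kind survives in the dimensions above.

\begin{theorem*}[Theorem~\ref{thm:mixed}]
Let $D = 2^k v$, with $v$ odd and prime to $3$ and $k \geq C v \log(2v)$.
Whenever $a, b \geq 0$ are integers with $a + b = (D^2 - 1)/3$, the algebra $M_D$ has a quasi-orthogonal decomposition into $a$ copies of $M_2$ and $b$ balanced copies of $\bbC^4$.
\end{theorem*}

Thus, for these subalgebras, the dimension count is sufficient as soon as $D$ is divisible by a high enough power of $2$.
The power we need grows with the odd part of $D$.
In particular we do not decide what happens in a dimension such as $10$, and we do not expect our bound on $k$ to be sharp.

Let us indicate the method and its relation to earlier work.
We first decompose a matrix algebra of order $2^a v$ into commutative subalgebras.
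Its off-diagonal part is handled by a resolvable design together with diagonal phases, a combination related to the construction of unbiased bases from nets by Wocjan and Beth \cite{wocjan-beth}.
The diagonal is harder.
We start from the rows of a Hadamard matrix and regroup them by switchings modelled on the reversal of a regulus in finite geometry.
The room for these switchings is provided by a cyclotomic construction in the spirit of Wilson \cite{wilson}.
We then trade all the commutative members for qubits, using tensor product manipulations of the kind found in \cite{ops, ohno}.

The last step needs decompositions of $M_{2^j}$ into qubits, which cannot be built from Pauli matrices alone \cite[Proposition 4]{phss}.
We obtain them from the projective representation of $\mathrm{PSL}_3(4)$ of degree $8$.
Deriving orthogonal decompositions from imprimitive group actions is a standard technique in the theory of Kostrikin and Tiep \cite{kostrikin-tiep}, whose associative version was developed by Ivanov \cite{ivanov}.

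The paper is arranged as follows.
In Section~\ref{sec:triples} we set up the language of triples and splittings, and in Section~\ref{sec:two} we treat the powers of two.
Sections~\ref{sec:functions} and~\ref{sec:commutative} contain the commutative decompositions, first of function algebras and then of matrix algebras.
The two main results are proven in Sections~\ref{sec:qubits} and~\ref{sec:mixed}.
Appendix~\ref{sec:designs} states what we use about designs and finite fields, while Appendix~\ref{sec:small} contains some computations in dimensions four and eight.

\section{Triples and splittings}
\label{sec:triples}

In this section we reformulate the problem and prove two rules for tensor products.

\subsection{Definitions}

Our algebras are matrix algebras, algebras $\bbC^\Omega$ of functions on finite sets, and tensor products of these.
Each carries its normalized trace $\tau$, which on $\bbC^\Omega$ is the average, and the inner product $\tau(x^* y)$.
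We write $\cA^\circ$ for the traceless part of $\cA$.
Subalgebras are unital $*$-subalgebras, and the symbol $\oplus$ always denotes an orthogonal sum.
A \emph{symmetry} is a self-adjoint unitary.

\begin{definition}
A \emph{triple} is a subspace $[x, y, z] := \spn\{x, y, z\}$, where $x, y, z$ are traceless symmetries and $x y$ is a scalar multiple of $z$.
\end{definition}

The three symmetries are then orthonormal, and they either pairwise anticommute or pairwise commute.
In the first case the triple is of \emph{type F}, and it is the traceless part of a copy of the factor $M_2$.
In the second case it is of \emph{type C}, and it is the traceless part of a balanced copy of $\bbC^4$.

\begin{definition}
A \emph{splitting} of a subspace is an expression of it as an orthogonal sum of triples.
A subspace is \emph{F-split}, respectively \emph{C-split}, if it has a splitting with all members of type F, respectively of type C.
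\end{definition}

The decompositions considered in the introduction are exactly the splittings of $M_D^\circ$.

\subsection{Tensor products}

The following observation is used throughout.

\begin{lemma}
\label{lem:product}
Let $S \subset \cA$ and $T \subset \cB$ be triples.
Then $S \otimes T$ is a sum of three orthogonal triples.
They are of type C if $S$ and $T$ have the same type, and of type F otherwise.
\end{lemma}

\begin{proof}
Write $S = [x_1, x_2, x_3]$ and $T = [y_1, y_2, y_3]$, with indices modulo $3$.
Take the triples $[x_1 \otimes y_{1 + s}, x_2 \otimes y_{2 + s}, x_3 \otimes y_{3 + s}]$ for $s \in \bbZ_3$.
The commutation signs multiply.
\end{proof}

\begin{corollary}
\label{cor:product}
Suppose that $\cA^\circ$ is C-split.
If $X \subset \cB$ is F-split, respectively C-split, then so is $\cA \otimes X$.
If $\cB^\circ$ is C-split, then so is $(\cA \otimes \cB)^\circ$.
\end{corollary}

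\begin{proof}
Use $\cA \otimes X = (1 \otimes X) \oplus (\cA^\circ \otimes X)$ and $(\cA \otimes \cB)^\circ = (\cA^\circ \otimes 1) \oplus (\cA \otimes \cB^\circ)$.
\end{proof}

\subsection{Pauli matrices}

Let $V$ be a symplectic space of dimension $2j$ over $\bbF_2$.
The Pauli matrices form an orthonormal basis $\{\sigma_x\}_{x \in V}$ of $M_{2^j}$, consisting of symmetries with
\[
\sigma_0 = 1, \quad
\sigma_x \sigma_y \in \bbC \sigma_{x + y}, \quad
\sigma_x \sigma_y = (-1)^{\langle x, y \rangle} \sigma_y \sigma_x.
\]
A \emph{line} is a set $\{x, y, x + y\}$ of three non-zero vectors.
It gives a triple, which is of type C exactly when the line is isotropic.
The Pauli matrices indexed by a non-degenerate subspace of dimension $2i$ span a copy of $M_{2^i}$.
We often use the model
\begin{equation}
\label{eq:model}
V = \bbF_{2^j}^2, \quad
\langle x, y \rangle = \tr(x_1 y_2 + x_2 y_1),
\end{equation}
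where $\tr$ is the trace to $\bbF_2$.

\begin{lemma}
\label{lem:pauli}
Let $j \geq 2$ and $\alpha \in \bbF_{2^j} \setminus \{0, 1\}$.
For any triple $A = [a_1, a_2, a_3]$ of type F we have the splitting
\begin{equation}
\label{eq:pauli}
M_{2^j} \otimes A = \bigoplus_{x \in V} [\sigma_x \otimes a_1, \ \sigma_{\alpha x} \otimes a_2, \ \sigma_{(1 + \alpha) x} \otimes a_3],
\end{equation}
and all its members are of type F.
\end{lemma}

\begin{proof}
Multiplication by $\alpha$ and by $1 + \alpha$ are bijections of $V$, so every basis element $\sigma_y \otimes a_i$ appears once.
The members are of type F because $\langle x, \alpha x \rangle = 0$.
\end{proof}

\section{Powers of two}
\label{sec:two}

In this section we construct the splittings of $M_{2^j}^\circ$ that serve as building blocks later on.

\subsection{Splittings by Pauli matrices}

The next lemma is verified in Appendix~\ref{sec:small}.

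\begin{lemma}
\label{lem:small}
We have the following splittings.
\begin{enumerate}
\item The off-diagonal matrices in $M_4$ form a C-split subspace. Hence $M_4^\circ$ is C-split.
\item The space $M_8^\circ$ is C-split.
\item For any triple $S$, the space $S \otimes M_4^\circ$ has a splitting in which exactly one of the $15$ members has the same type as $S$.
\end{enumerate}
\end{lemma}

\subsection{An exceptional splitting}

Let $G = \mathrm{PSL}_3(4)$.
We use three facts from \cite{atlas}.
The group $G$ has an irreducible projective representation of degree $8$.
The degrees of its non-trivial irreducible characters are $20, 35, 45, 63$ and $64$.
Both characters of degree $63$ take the value $-1$ on involutions.

\begin{proposition}
\label{prop:eight}
The space $M_8^\circ$ is F-split.
\end{proposition}

\begin{proof}
Choose the projective representation to be unitary, and let $G$ act on $M_8$ by conjugation.
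By Schur's lemma $M_8^\circ$ contains no invariant vector.
Since $63$ is not a sum of numbers from $\{20, 35, 45\}$, the representation $M_8^\circ$ is irreducible (see also \cite{bnrt}).

Let $p$ be one of the $21$ points of the projective plane over $\bbF_4$.
The transvections with centre $p$ form an elementary abelian group $U_p$ of order $16$.
It is normal in the stabilizer $G_p$, with quotient $\mathrm{SL}_2(4) \cong A_5$.
Let $\cA_p \subset M_8$ be the subalgebra fixed by $U_p$.
Then
\[
\dim \cA_p^\circ = \tfrac{1}{16}(63 - 15) = 3.
\]
The group $G$ permutes the spaces $\cA_p^\circ$, so they span $M_8^\circ$ by irreducibility.
Their sum is direct, since $21 \cdot 3 = 63$.
Consider the inner product on $M_8^\circ$ which agrees with the given one on each $\cA_p^\circ$ and makes these spaces orthogonal.
It is $G$-invariant, hence proportional to the given one.
Therefore the spaces $\cA_p^\circ$ are orthogonal.

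Finally, $G_p / U_p \cong A_5$ acts irreducibly on $\cA_p^\circ$, since the translates of a proper invariant subspace would span a proper subrepresentation of $M_8^\circ$.
If $\cA_p$ were commutative, then $A_5$ would permute its four minimal projections and so act trivially.
Hence $\cA_p \cong M_2$.
\end{proof}

\begin{corollary}
\label{cor:two}
The space $M_{2^j}^\circ$ is C-split for $j \geq 2$ and F-split for $j \geq 3$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:small} and Corollary~\ref{cor:product}.
The second follows by induction from Proposition~\ref{prop:eight}, applying Lemma~\ref{lem:pauli} to the last summand of
\begin{equation}
\label{eq:doubling}
M_{2^{j + 1}}^\circ = (M_{2^j}^\circ \otimes 1) \oplus (M_{2^j} \otimes M_2^\circ). \qedhere
\end{equation}
\end{proof}

\section{Function algebras}
\label{sec:functions}

In this section we split the traceless functions on a set of size $2^a v$.
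Here the symmetries are the functions with values $\pm 1$, and every triple is of type C.
For an elementary abelian $2$-group $\Gamma$, we label its characters as $\chi_\gamma$ with $\gamma \in \Gamma$, so that $\chi_\gamma \chi_{\gamma'} = \chi_{\gamma + \gamma'}$.

\subsection{Choice of parameters}

Fix an odd integer $v \geq 5$ prime to $3$.
Put $j = \lceil 2 \log_2 v \rceil$ and $n = 2^j v$, so that $n \leq 2 v^3$.
By Theorem~\ref{thm:seberry} there is a Hadamard matrix of order $n$.

Let $t$ be the least even integer such that $v$ divides $2^t - 1$ and $2^t \geq 32 v^6$.
Then $t = O(v)$.
Write $F = \bbF_{2^t}$ and fix a surjective homomorphism $\ind: F^\times \to \bbZ_v$.
Observe that $|F| \geq 8 n^2$.

\subsection{Auxiliary splittings}

We begin with a splitting which leaves out the trivial character of $F$.

\begin{lemma}
\label{lem:host}
Let $\Omega_1$ be a set of size $2^j n$.
Then $\bbC^{\Omega_1} \otimes (\bbC^F)^\circ$ has a splitting whose members have the form
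\[
[g_1 \otimes \chi_{x_1}, \ g_2 \otimes \chi_{x_2}, \ g_3 \otimes \chi_{x_3}],
\]
where the $g_i$ are symmetries with $g_1 g_2 g_3 = 1$, and the $x_i \in F^\times$ have sum zero.
\end{lemma}

\begin{proof}
Write $\Omega_1 = \Omega_0 \times \Gamma$, with $|\Omega_0| = n$ and $\Gamma = \bbF_2^j$.
Regard the rows of the Hadamard matrix as functions $h_i$ on $\Omega_0$, indexed by the group $I = \bbZ_v \times \Gamma$ of order $n$.

Let $P = \Gamma \times F^\times \subset \Gamma \times F$.
Define the \emph{class} of $p = (\gamma, x) \in P$ to be $(\ind x, \gamma) \in I$, and let $P_k$ be the set of elements of class $k$.
For $p \in P_k$ and $i \in I$ put
\[
e(p, i) = h_k h_i \otimes \chi_p.
\]
For fixed $k$ the functions $h_k h_i$ form an orthonormal basis of $\bbC^{\Omega_0}$.
Hence the $e(p, i)$ form an orthonormal basis of the space we want to split.
If $p, p', p''$ have classes $k, i, l$ and $p + p' + p'' = 0$, then
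\begin{equation}
\label{eq:triangle}
e(p, i) \, e(p', l) \, e(p'', k) = h_k h_i \cdot h_i h_l \cdot h_l h_k \otimes 1 = 1.
\end{equation}
It remains to partition the basis into sets of three elements as in \eqref{eq:triangle}.

Write $Y_{k, i} = \{ e(p, i) : p \in P_k \}$.
The map $(k, i) \mapsto (i, -k - i)$ on $I \times I$ has order three.
Its only fixed point is $(0, 0)$, because $|I|$ is prime to $3$.
Consider an orbit $\{(k, i), (i, l), (l, k)\}$ of size three, where $k + i + l = 0$.
By Lemma~\ref{lem:cyclotomy} we can find $p, p', p''$ of classes $k, i, l$ whose components in $F$ have sum zero.
Their components in $\Gamma$ have sum zero as well, since $k + i + l = 0$.
Multiplying the three components in $F$ by a common element of $\ker(\ind)$, in all possible ways, we get a partition of $Y_{k, i} \cup Y_{i, l} \cup Y_{l, k}$ of the required kind.

Finally $P_0 = \{0\} \times \ker(\ind)$.
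The group $\ker(\ind)$ contains three cube roots of unity, as $t$ is even and $v$ is prime to $3$.
Each coset of this subgroup has sum zero, and these cosets partition $Y_{0, 0}$ as required.
\end{proof}

After enlarging the set, we can prescribe two of the members.

\begin{lemma}
\label{lem:flexible}
Let $|\Omega| = 2^r |\Omega_1|$ with $r \geq 2$.
Let $f, f'$ be orthogonal traceless symmetries in $\bbC^\Omega$ and let $z \in F^\times$.
Then there are $x, y \in F^\times$ with $x + y = z$, and a splitting of $\bbC^\Omega \otimes (\bbC^F)^\circ$ containing
\begin{equation}
\label{eq:prescribed}
[1 \otimes \chi_x, \ 1 \otimes \chi_y, \ 1 \otimes \chi_z], \quad
[f \otimes \chi_x, \ f' \otimes \chi_y, \ f f' \otimes \chi_z].
\end{equation}
\end{lemma}

\begin{proof}
Identify $\Omega$ with $\Omega_1 \times K$, where $K = \bbF_{2^r}$, and pick $\alpha \in K \setminus \{0, 1\}$.
Denote the characters of $K$ by $\psi_w$.
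Replace each member $[e_1, e_2, e_3]$ of the splitting of Lemma~\ref{lem:host} by the triples
\[
[e_1 \psi_w, \ e_2 \psi_{\alpha w}, \ e_3 \psi_{(1 + \alpha) w}], \quad w \in K.
\]
This gives a splitting of $\bbC^\Omega \otimes (\bbC^F)^\circ$.
Fix one original member, with $e_i = g_i \otimes \chi_{x_i}$, and consider the two triples arising from it for $w = 0$ and $w = 1$.
We bring them to the form \eqref{eq:prescribed} by three trace-preserving automorphisms of $\bbC^\Omega \otimes \bbC^F$, each of which preserves $\bbC^\Omega \otimes (\bbC^F)^\circ$.

First, $x_1$ and $x_2$ are independent over $\bbF_2$.
So there is a homomorphism $\xi \mapsto u_\xi$ from $F$ to the group of symmetries of $\bbC^\Omega$ with $u_{x_i} = g_i$ for all $i$.
The automorphism $g \otimes \chi_\xi \mapsto g u_\xi \otimes \chi_\xi$ removes the factors $g_i$.
Next, both $(\psi_1, \psi_\alpha)$ and $(f, f')$ take each value in $\{\pm 1\}^2$ equally often.
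Hence a permutation of $\Omega$ carries the first pair to the second.
Finally we apply $\chi_\xi \mapsto \chi_{c \xi}$ with $c = z / x_3$.
\end{proof}

\subsection{Switching}

We now use these splittings to regroup the rows of a Hadamard matrix.

\begin{definition}
A \emph{remainder} on $\Omega$ is an orthonormal set $\cR$ of traceless symmetries in $\bbC^\Omega$ with the following properties: $|\cR|$ is divisible by $3$, the product of the elements of $\cR$ is constant, and the orthogonal complement of $\cR$ in $(\bbC^\Omega)^\circ$ is C-split.
\end{definition}

\begin{lemma}
\label{lem:switching}
Let $\Omega$ be as in Lemma~\ref{lem:flexible}.
If $\Omega$ has a remainder of size $3 s \leq |F|$, then $\Omega \times F^2$ has a remainder of size $3 \lceil s / 2 \rceil$.
\end{lemma}

\begin{proof}
We omit tensor signs in this proof.
We have
\[
(\bbC^{\Omega \times F^2})^\circ = (\bbC^\Omega)^\circ \oplus \bigoplus_L H_L, \quad
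H_L = \spn \{ g \chi_x : g \in \bbC^\Omega, \ x \in L \setminus \{0\} \},
\]
where $L$ runs over the $|F| + 1$ one-dimensional $F$-subspaces of $F^2$.
Each $H_L$ is a copy of $\bbC^\Omega \otimes (\bbC^F)^\circ$, so Lemma~\ref{lem:flexible} applies to it.
Choose $\lfloor s / 2 \rfloor$ disjoint groups of six elements in the given remainder.
Assign three subspaces $L$ to each group, using no subspace twice.
For every unused $L$ take any splitting of $H_L$.

Consider one group $\{f_i, f_i'\}_{i = 1}^3$, with subspaces $L_1, L_2, L_3$.
Choose non-zero $z_i \in L_i$ such that $z_1 + z_2 + z_3 = 0$.
Split $H_{L_i}$ so that it contains
\[
[\chi_{x_i}, \ \chi_{y_i}, \ \chi_{z_i}], \quad
[f_i \chi_{x_i}, \ f_i' \chi_{y_i}, \ f_i f_i' \chi_{z_i}].
\]
Remove these six triples.
Together with the group they provide $24$ orthonormal symmetries.
Of these, $21$ form the seven triples
\[
[f_i, \ \chi_{x_i}, \ f_i \chi_{x_i}], \quad
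[f_i', \ \chi_{y_i}, \ f_i' \chi_{y_i}] \quad (i = 1, 2, 3), \quad
[\chi_{z_1}, \ \chi_{z_2}, \ \chi_{z_3}].
\]
The other three are $f_i f_i' \chi_{z_i}$, and their product equals that of the original six.
Replacing each group by these three elements gives the new remainder.
\end{proof}

\begin{proposition}
\label{prop:diagonal}
There is an integer $N = 2^a v$, with $N \equiv 1 \pmod 3$ and $4 \leq a = O(v \log v)$, such that $(\bbC^N)^\circ$ is C-split.
\end{proposition}

\begin{proof}
Choose $r \in \{2, 3\}$ so that $2^{r + j} n \equiv 1 \pmod 3$, and let $\Omega$ have this size.
By repeated doubling there is a Hadamard matrix of order $|\Omega|$, and we may take its first row to be constant.
Any two columns differ in $|\Omega| / 2$ places, which is an even number.
Hence the product of the rows is constant, and the non-constant rows form a remainder of size less than $8 n^2 \leq |F|$.

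After $O(\log v)$ applications of Lemma~\ref{lem:switching} we reach a remainder of size three.
Since its product is constant, it spans a triple.
Each application multiplies the size of the set by $4^t$, with $t = O(v)$, which gives the claims about $N$.
\end{proof}

\begin{remark}
A splitting of $(\bbC^N)^\circ$ is the same as a saturated orthogonal array of strength two with four levels, or an affine design with four blocks in each parallel class.
We refer to \cite{shrikhande} for the background on these designs.
\end{remark}

\section{Commutative decompositions}
\label{sec:commutative}

In this section we pass from the diagonal to the whole matrix algebra.

\begin{proposition}
\label{prop:commutative}
Let $N = 2^a v$ be as in Proposition~\ref{prop:diagonal}.
Then $M_N^\circ$ is C-split.
\end{proposition}

\begin{proof}
The traceless diagonal matrices are C-split by Proposition~\ref{prop:diagonal}.
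Since $N \equiv 4 \pmod{12}$, Theorem~\ref{thm:hrw} gives a resolvable design with blocks of size four on the index set of the matrices.
Every pair of distinct indices lies in exactly one block.
Hence the off-diagonal matrices form an orthogonal sum indexed by the parallel classes.
The summand of a class is $O \otimes \bbC^R$, where $R$ is its set of $N / 4$ blocks and $O \subset M_4$ is the space of off-diagonal matrices.
It suffices to split this space inside the subalgebra $M_4 \otimes \bbC^R$.

Identify $R$ with the ring $\bbF_{2^{a - 2}} \times \bbZ_v$.
As $a \geq 4$ and $v$ is prime to $6$, there are $c_1, \dots, c_4 \in R$ whose pairwise differences are invertible.
Choose an additive character $\varepsilon$ of $R$ such that $w \mapsto \varepsilon(s w)$ is non-trivial for all $s \neq 0$.
For $s \in R$ define the diagonal unitary
\[
U_s = \sum_{p = 1}^4 \sum_{w \in R} \varepsilon(c_p s w) \, E_{p p} \otimes \delta_w,
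\]
and write $X^{(s)} = U_s (X \otimes 1) U_s^*$.
For $X, Y \in O$ we get
\[
\tau \big( (X^{(s)})^* Y^{(s')} \big)
= \frac{1}{4 |R|} \sum_{p \neq p'} \overline{X_{p p'}} Y_{p p'} \sum_{w \in R} \varepsilon \big( (c_p - c_{p'}) (s' - s) w \big)
= \delta_{s, s'} \, \tau(X^* Y).
\]
So the $|R|$ spaces $U_s (O \otimes 1) U_s^*$ are orthogonal, and they fill $O \otimes \bbC^R$ by dimension.
Each of them is C-split by Lemma~\ref{lem:small}.
\end{proof}

\begin{corollary}
\label{cor:commutative}
Let $v$ be odd and prime to $3$, and let $k \geq C v \log(2v)$.
Then $M_{2^k v}^\circ$ is C-split.
\end{corollary}

\begin{proof}
For $v = 1$ this is Corollary~\ref{cor:two}.
For $v \geq 5$ combine it with Proposition~\ref{prop:commutative} and Corollary~\ref{cor:product}.
\end{proof}

\section{Decompositions into qubits}
\label{sec:qubits}

In this section we eliminate the members of type C, at the cost of two more tensor factors.

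\subsection{Absorption}

A member of type C is first enlarged to a copy of $M_4$.
This is then enlarged to a copy of $M_8$, where Proposition~\ref{prop:eight} applies.

\begin{lemma}
\label{lem:absorption}
Suppose that $M_N^\circ$ is C-split, and let $A \subset \cB$ be a triple of type F.
\begin{enumerate}
\item The space $M_{4N} \otimes A$ is F-split.
\item If $S \subset M_{4N}$ is a triple of type C, then
\[
(S \otimes 1) \oplus (M_{4N} \otimes A) = \cP^\circ \oplus X,
\]
where $\cP \subset M_{4N} \otimes \cB$ is a copy of $M_4$ and $X$ is F-split.
\item If $\cP \subset M_{4N}$ is a copy of $M_4$, then $(\cP^\circ \otimes 1) \oplus (M_{4N} \otimes A)$ is F-split.
\end{enumerate}
\end{lemma}

\begin{proof}
Any copy $\cP_0 \subset M_{4N}$ of $M_4$ gives a factorization $M_{4N} = M_N \otimes \cP_0$.
Then
\begin{equation}
\label{eq:absorption}
M_{4N} \otimes A = (\cP_0 \otimes A) \oplus (M_N^\circ \otimes \cP_0 \otimes A).
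\end{equation}
The first summand is F-split by Lemma~\ref{lem:pauli}, and hence so is the second by Lemma~\ref{lem:product}.
This proves (1).

For (3) take $\cP_0 = \cP$.
The space $(\cP^\circ \otimes 1) \oplus (\cP \otimes A)$ is the traceless part of $\cP \otimes (\bbC 1 \oplus A) \cong M_8$.
It is F-split by Proposition~\ref{prop:eight}.

For (2), note that the four minimal projections of $\bbC 1 \oplus S$ have rank $N$.
So we can choose $\cP_0$ containing $S$.
All maximal abelian subalgebras of $\cP_0$ are conjugate, so in the model \eqref{eq:model} with $V = \bbF_4^2$ we may assume that $S$ corresponds to $\ell = \bbF_4 \times \{0\}$.
Split $\cP_0 \otimes A$ as in \eqref{eq:pauli}, noting that $1 + \alpha = \alpha^2$ in $\bbF_4$.

Label $a_1, a_2, a_3$ by the non-zero vectors $w_1, w_2, w_3$ of a symplectic plane $W$.
Then the Pauli matrices of $\cP_0 \otimes (\bbC 1 \oplus A)$ are indexed by the orthogonal sum of $V$ and $W$.
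Put $y = (0, 1) \in V$ and consider the subspaces
\[
Y = \{ 0, \ y + w_1, \ \alpha y + w_2, \ \alpha^2 y + w_3 \}, \quad U = \ell + Y.
\]
The subspace $\ell$ is isotropic and pairs perfectly with $Y$.
Hence $U$ is non-degenerate of dimension four, and its Pauli matrices span a copy $\cP$ of $M_4$.
Since $\alpha \ell = \ell$, the space $\cP^\circ$ is the sum of $S \otimes 1$ and the four members of \eqref{eq:pauli} with $x \in y + \ell$.
We take for $X$ the sum of the other twelve members and the second summand of \eqref{eq:absorption}.
\end{proof}

\subsection{Existence of qubit decompositions}

All the members of a commutative decomposition can be absorbed at the same time.

\begin{proposition}
\label{prop:qubits}
Suppose that $M_N^\circ$ is C-split.
Let $E$ be a power of $4$ and $E'$ a power of $2$, both at least $\max(4N, 8)$.
Then $M_{4 N E E'}^\circ$ is F-split.
\end{proposition}

\begin{proof}
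By Corollaries~\ref{cor:product} and~\ref{cor:two}, the spaces $M_{4N}^\circ$ and $M_{N E}^\circ$ are C-split.
Write $M_{4N}^\circ = S_1 \oplus \cdots \oplus S_m$ with members of type C.
By Corollary~\ref{cor:two} we also have splittings $M_E^\circ = \bigoplus_i A_i$ and $M_{E'}^\circ = \bigoplus_i A_i'$ with members of type F.
Both have at least $m$ members.
First consider
\[
M_{4 N E}^\circ = \bigoplus_{i \leq m} (S_i \otimes 1) \oplus \bigoplus_i (M_{4N} \otimes A_i).
\]
Apply part (2) of Lemma~\ref{lem:absorption} to the pairs $(S_i, A_i)$ with $i \leq m$, and part (1) to the other $A_i$.
We obtain $M_{4 N E}^\circ = \cP_1^\circ \oplus \cdots \oplus \cP_m^\circ \oplus X$, where each $\cP_i$ is a copy of $M_4$ and $X$ is F-split.
Then
\[
M_{4 N E E'}^\circ = (X \otimes 1) \oplus \bigoplus_{i \leq m} (\cP_i^\circ \otimes 1) \oplus \bigoplus_i (M_{4 N E} \otimes A_i').
\]
Now use Lemma~\ref{lem:absorption} with $N E$ in place of $N$.
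Part (3) applies to the pairs $(\cP_i, A_i')$ with $i \leq m$, and part (1) to the other $A_i'$.
\end{proof}

We can now prove our first main result.

\begin{theorem}
\label{thm:qubits}
Let $v$ be odd and prime to $3$, and let $k \geq C v \log(2v)$.
Then $M_{2^k v}$ has a quasi-orthogonal decomposition into copies of $M_2$.
\end{theorem}

\begin{proof}
For $v = 1$ use Corollary~\ref{cor:two}.
For $v \geq 5$ take $N = 2^a v$ from Proposition~\ref{prop:commutative}, and let $E$ be the least power of $4$ with $E \geq 4N$.
As $E'$ varies, Proposition~\ref{prop:qubits} covers every $k \geq 3a + O(\log v)$.
The claim follows from $a = O(v \log v)$.
\end{proof}

\begin{remark}
Let $\mathsf{E}_1, \dots, \mathsf{E}_m$ be the trace-preserving conditional expectations onto these qubits.
Then every $\rho \in M_D$ is recovered as $\rho = \sum_i \mathsf{E}_i(\rho) - (m - 1) \tau(\rho) 1$.
Each one-qubit reduction supplies three real parameters of a state, so the number $m = (D^2 - 1)/3$ is the least possible.
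\end{remark}

\section{Mixed decompositions}
\label{sec:mixed}

In this section we interpolate between the two kinds of decompositions.
By the \emph{weight} of a splitting we mean its number of members of type F.

\begin{lemma}
\label{lem:weights}
Let $S$ be a triple.
The space $S \otimes M_8^\circ$ has splittings of weights $0$, $1$ and $63$ if $S$ is of type F, and of weights $0$, $62$ and $63$ if $S$ is of type C.
\end{lemma}

\begin{proof}
The weights $0$ and $63$ come from Lemma~\ref{lem:product}, because $M_8^\circ$ is both F-split and C-split.
By \eqref{eq:doubling} and Lemma~\ref{lem:pauli}, the space $M_8^\circ$ is also the sum of a copy of $M_4^\circ$ and $16$ triples of type F.
Tensoring these triples with $S$ gives $48$ triples of the type opposite to that of $S$.
Together with part (3) of Lemma~\ref{lem:small}, we get a splitting in which exactly one member has the type of $S$.
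\end{proof}

\begin{proposition}
\label{prop:mixed}
Suppose that $M_D^\circ$ is both F-split and C-split, and that $m = (D^2 - 1)/3 \geq 123$.
Then $M_{8D}^\circ$ has splittings of every weight between $0$ and $64 m + 21$, which is the total number of members.
\end{proposition}

\begin{proof}
We have
\[
M_{8D}^\circ = (M_D^\circ \otimes 1) \oplus (1 \otimes M_8^\circ) \oplus (M_D^\circ \otimes M_8^\circ).
\]
The first two summands together have splittings of weights $0$ and $m + 21$.
So it suffices to show that the third has splittings of every weight $c$ with $0 \leq c \leq 63 m$.
Write $c = 63 u + r$ with $0 \leq r \leq 62$.

If $u + r \leq m$, split $M_D^\circ$ into triples $S$ of type F.
Using Lemma~\ref{lem:weights}, give weight $63$ to $u$ of the spaces $S \otimes M_8^\circ$, weight $1$ to $r$ of them and weight $0$ to the rest.

If $u + r > m$, then $u \geq 62$, $r \geq 1$ and $u + 1 \leq m$.
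In this case split $M_D^\circ$ into triples of type C.
Select $u + 1$ of the spaces $S \otimes M_8^\circ$, and give weight $62$ to $63 - r$ of them and weight $63$ to the other selected ones.
Give weight $0$ to the rest.
The total is $63 (u + 1) - (63 - r) = c$.
\end{proof}

\begin{theorem}
\label{thm:mixed}
Let $D = 2^k v$, with $v$ odd and prime to $3$ and $k \geq C v \log(2v)$.
Whenever $a, b \geq 0$ are integers with $a + b = (D^2 - 1)/3$, the algebra $M_D$ has a quasi-orthogonal decomposition into $a$ copies of $M_2$ and $b$ balanced copies of $\bbC^4$.
For $v = 1$ it is enough that $k \geq 8$.
\end{theorem}

\begin{proof}
After increasing $C$, the space $M_{D / 8}^\circ$ is both C-split and F-split, by Corollary~\ref{cor:commutative} and Theorem~\ref{thm:qubits}.
Now apply Proposition~\ref{prop:mixed}.
For $v = 1$ use Corollary~\ref{cor:two} instead, noting that $(32^2 - 1)/3 \geq 123$.
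\end{proof}

\appendix

\section{Results on designs and finite fields}
\label{sec:designs}

In this appendix we state the two existence theorems used in the main text and prove a standard estimate.
The first theorem is a slightly weakened form of a result of Seberry.

\begin{theorem}[\cite{seberry}]
\label{thm:seberry}
For every integer $v > 3$ and every integer $j \geq 2 \log_2 v$, there is a Hadamard matrix of order $2^j v$.
\end{theorem}

The second is due to Hanani, Ray-Chaudhuri and Wilson.

\begin{theorem}[\cite{hrw}]
\label{thm:hrw}
Let $N \equiv 4 \pmod{12}$.
A set of size $N$ has a family of blocks of size four such that every pair of points lies in exactly one block, and such that the family is a disjoint union of partitions of the set, called parallel classes.
\end{theorem}

\begin{lemma}
\label{lem:cyclotomy}
Let $F$ be a finite field of characteristic two, and let $\ind: F^\times \to \bbZ_v$ be a surjective homomorphism, where $v \geq 5$ and $|F| \geq v^4$.
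For all $k, i, l \in \bbZ_v$ there are $x, y, z \in F^\times$ with sum zero and with indices $k, i, l$.
\end{lemma}

\begin{proof}
It suffices to find $\xi \in F \setminus \{0, 1\}$ with $\ind \xi = i - k$ and $\ind(1 + \xi) = l - k$.
Indeed, we can then take any $x$ of index $k$, together with $y = x \xi$ and $z = x (1 + \xi)$.
By orthogonality of characters, $v^2$ times the number of such $\xi$ is a linear combination, with unimodular coefficients, of the Jacobi sums
\[
\sum_{\xi \neq 0, 1} \varphi(\xi) \varphi'(1 + \xi).
\]
Here $\varphi$ and $\varphi'$ run over the characters of $F^\times$ that factor through $\ind$.
The pair of trivial characters contributes $|F| - 2$.
Every other sum has modulus at most $|F|^{1/2}$, see \cite[Chapter 5]{lidl}.
The result follows from $|F| - 2 > (v^2 - 1) |F|^{1/2}$.
\end{proof}

\section{Computations in dimensions four and eight}
\label{sec:small}

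In this appendix we prove Lemma~\ref{lem:small}.

\subsection{Dimension four}

Realize the symplectic space of dimension four as the even subsets of $\{1, \dots, 6\}$ modulo complementation, with the form $|X \cap Y| \bmod 2$.
The non-zero vectors are the edges of the complete graph $K_6$.
The isotropic lines are the perfect matchings, and the other lines are the triangles.

A partition of the edges of $K_6$ into five perfect matchings splits $M_4^\circ$ into five triples of type C.
After a unitary conjugation, one of them is the space of traceless diagonal matrices.
The other four then split the off-diagonal matrices, which proves part (1).

For part (3), consider the following list of $15$ lines, with one repetition.
It consists of the perfect matching $\{12, 34, 56\}$, the four triangles
\[
135, \ 146, \ 236, \ 245,
\]
which cover the other edges once, and the ten triangles
\[
123, \ 134, \ 145, \ 156, \ 126, \ 235, \ 346, \ 245, \ 356, \ 246,
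\]
which cover every edge twice.
The incidence graph between the $15$ vectors and the $15$ entries of the list is bipartite and $3$-regular.
By K\H{o}nig's theorem it has a proper edge colouring with three colours.
So we can order each line as $(x_1, x_2, x_3)$ in such a way that every vector occurs exactly once in each position.
For $S = [s_1, s_2, s_3]$, the triples
\[
[s_1 \otimes \sigma_{x_1}, \ s_2 \otimes \sigma_{x_2}, \ s_3 \otimes \sigma_{x_3}]
\]
then split $S \otimes M_4^\circ$.
Only the one coming from the perfect matching has the same type as $S$.

\subsection{Dimension eight}

For part (2) we use the model \eqref{eq:model} with $V = \bbF_8^2$.
The group $\bbF_8^\times$ acts by $(x_1, x_2) \mapsto (\lambda x_1, \lambda^{-1} x_2)$.
This action preserves the form and is free on the non-zero vectors.
Its nine orbits are the two punctured axes and the seven hyperbolas $x_1 x_2 = c$ with $c \neq 0$.
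It is enough to find three isotropic lines which together meet each orbit once, since their $21$ translates then partition the non-zero vectors.

Let $d_1, \dots, d_4$ be the elements of $\bbF_8$ of trace one.
Let $r_1, r_2, r_3$ be the non-zero elements of trace zero, which have sum zero and are permuted by squaring.
Take the lines
\[
\begin{gathered}
\{ (d_1, 1), \ (d_2, 1), \ (d_1 + d_2, 0) \}, \quad
\{ (1, d_3), \ (1, d_4), \ (0, d_3 + d_4) \}, \\
\{ (r_1, r_1), \ (r_2, r_2), \ (r_3, r_3) \}.
\end{gathered}
\]
The first two are isotropic because $\tr(d_1 + d_2) = \tr(d_3 + d_4) = 0$, and the third because the form vanishes on the diagonal.
They meet the two axes and the hyperbolas with $c = d_1, \dots, d_4, r_1^2, r_2^2, r_3^2$, as required.

\begin{thebibliography}{99}

\bibitem{bnrt}
E.~Bannai, G.~Navarro, N.~Rizo, P.~H.~Tiep, \emph{Unitary $t$-groups}, J. Math. Soc. Japan \textbf{72} (2020), 909--921.

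\bibitem{atlas}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{hrw}
H.~Hanani, D.~K.~Ray-Chaudhuri, R.~M.~Wilson, \emph{On resolvable designs}, Discrete Math. \textbf{3} (1972), 343--357.

\bibitem{ivanov}
D.~N.~Ivanov, \emph{Orthogonal decompositions of semisimple associative algebras}, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1988), no.~1, 9--14.

\bibitem{kostrikin-tiep}
A.~I.~Kostrikin, P.~H.~Tiep, \emph{Orthogonal decompositions and integral lattices}, de Gruyter, 1994.

\bibitem{lidl}
R.~Lidl, H.~Niederreiter, \emph{Finite fields}, second edition, Cambridge University Press, 1997.

\bibitem{ohno}
H.~Ohno, \emph{Quasi-orthogonal subalgebras of matrix algebras}, arXiv:0801.1353.

\bibitem{ops}
H.~Ohno, D.~Petz, A.~Sz\'ant\'o, \emph{Quasi-orthogonal subalgebras of $4 \times 4$ matrices}, Linear Algebra Appl. \textbf{425} (2007), 109--118.

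\bibitem{phss}
D.~Petz, K.~M.~Hangos, A.~Sz\'ant\'o, F.~Sz\"oll\H{o}si, \emph{State tomography for two qubits using reduced densities}, arXiv:quant-ph/0605049.

\bibitem{petz-kahn}
D.~Petz, J.~Kahn, \emph{Complementary reductions for two qubits}, J. Math. Phys. \textbf{48} (2007), 012107.

\bibitem{psw}
D.~Petz, A.~Sz\'ant\'o, M.~Weiner, \emph{Complementarity and the algebraic structure of 4-level quantum systems}, arXiv:0802.2391.

\bibitem{popa}
S.~Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory \textbf{9} (1983), 253--268.

\bibitem{seberry}
J.~Seberry Wallis, \emph{On the existence of Hadamard matrices}, J. Combin. Theory Ser. A \textbf{21} (1976), 188--195.

\bibitem{shrikhande}
S.~S.~Shrikhande, \emph{Affine resolvable balanced incomplete block designs: a survey}, Aequationes Math. \textbf{14} (1976), 251--269.

\bibitem{weiner}
M.~Weiner, \emph{On quasi-orthogonal systems of matrix algebras}, arXiv:1002.0017.

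\bibitem{wilson}
R.~M.~Wilson, \emph{Cyclotomy and difference families in elementary abelian groups}, J. Number Theory \textbf{4} (1972), 17--47.

\bibitem{wocjan-beth}
P.~Wocjan, T.~Beth, \emph{New construction of mutually unbiased bases in square dimensions}, Quantum Inf. Comput. \textbf{5} (2005), 93--101.

\end{thebibliography}

\end{document}
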